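# A one-limit construction of weak solutions to the compressible MHD equations for γ > 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Hu and Wang on global finite energy weak solutions of three-dimensional isentropic magnetohydrodynamics. The solution is the limit of a single sequence of Galerkin approximations whose dimension increases in time. One elementary estimate gives both the pressure bound and the effective viscous flux identity. Strong convergence of the density then follows from an $L^2$ identity for $\min(\sqrt\rho,k)$. No existence or compactness theorem for compressible fluids is quoted.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain with unit normal $\mathbf n$. Let $a,\mu,\nu>0$, $\kappa:=\lambda+2\mu>0$ and $p(\rho)=a\rho^\gamma$. We consider

$$
\begin{aligned}
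&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u+\operatorname{curl}H\times H,\\
&\partial_tH=\operatorname{curl}(u\times H-\nu\operatorname{curl}H),\qquad \operatorname{div}H=0,
\end{aligned}\tag{1}
$$

with $u=0$ on $\partial\Omega$. The magnetic boundary condition is fixed by a space $V$, which may be either of

$$
V_0=\{H\in H^1_0:\operatorname{div}H=0\},\qquad V_1=\{H\in H^1:\operatorname{div}H=0,\ H\times\mathbf n=0\}.
$$

Let $P$ be the orthogonal projection of $L^2$ onto the closure of $V$. With $m=\rho u$, put

$$
E=\int_\Omega\frac{|m|^2}{2\rho}+\frac{p(\rho)}{\gamma-1}+\frac{|H|^2}2,\qquad
\mathcal D=\int_\Omega\mu|\nabla u|^2+(\lambda+\mu)(\operatorname{div}u)^2+\nu|\operatorname{curl}H|^2 .
$$

**Theorem 1.** *Let $\gamma>3/2$. Let $0\le\rho_0\in L^\gamma$, let $m_0=0$ on $\{\rho_0=0\}$ with $|m_0|^2/\rho_0\in L^1$, and let $H_0\in L^2$ with $\operatorname{div}H_0=0$. There are $\rho\ge0$, $u$, $H$ on $(0,\infty)\times\Omega$ such that the following hold for every $T>0$.*

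1. *$\rho\in C([0,T];L^1)\cap L^\infty(0,T;L^\gamma)$, $u\in L^2(0,T;H_0^1)$, $m\in C_w([0,T];L^{2\gamma/(\gamma+1)})$ and $H\in L^2(0,T;V)\cap C_w([0,T];L^2)$. The initial values are $(\rho,m,H)(0)=(\rho_0,m_0,PH_0)$.*

2. *With $\rho,u$ extended by zero,*
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)+(\rho b'(\rho)-b(\rho))\operatorname{div}u=0\tag{2}$$
*in distributions on $(0,T)\times\mathbb R^3$, for $b(s)=s$ and for every $b\in C^1[0,\infty)$ that is constant for large $s$.*

3. *The momentum equation holds in distributions on $(0,T)\times\Omega$, and*
$$\frac d{dt}\int_\Omega H\cdot\Psi=\int_\Omega(u\times H-\nu\operatorname{curl}H)\cdot\operatorname{curl}\Psi\qquad\text{for all }\Psi\in V.\tag{3}$$

4. *$E(t)+\int_0^t\mathcal D\le E(0)$ for all $t\in[0,T]$.*

For $V=V_0$ this is the main theorem of Hu and Wang [HW, Theorem 2.1], with the weak formulation made precise. The definition printed in [HW] cannot be taken literally. In particular, $H|_{\partial\Omega}=0$ overdetermines the induction equation if all test fields are allowed. The Appendix gives counterexamples.

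Theorem 1 covers two ways of removing the overdetermination:

- For $V_0$, the full condition $H|_{\partial\Omega}=0$ is kept and the test fields are solenoidal. Here $PH_0=H_0$ for every datum that can be attained at all.
- For $V_1$, the induction equation holds against all test fields, and $PH_0=H_0$ always.

Section 7 also derives the large-time behavior studied in [HW].

### 1.2 Earlier proofs

For $H=0$, the theorem is due to Lions [L] for $\gamma\ge9/5$, and to Feireisl, Novotný and Petzeltová [FNP], building on [F], for $\gamma>3/2$. The simplest proof I know for the full range is that of [FNP], which [HW] adapts to MHD.

That proof takes three successive limits: Galerkin dimension, density diffusion and artificial pressure. Each of the last two needs a Bogovskii pressure estimate, an effective flux identity obtained by compensated compactness, and a proof that the density converges strongly. The last also needs a bound on the oscillation defect measure, a proof that the weak limit is renormalized, and a comparison of truncated entropies.

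Other constructions cover fewer exponents. Karper's numerical scheme [Ka] needs $\gamma>3$. The scheme of Chaudhuri, Mucha and Zatorska [CMZ], based on the compactness method of Bresch and Jabin [BJ], has five parameters and needs $\gamma\ge9/5$.

For $H=0$, two recent preprints reach smaller exponents: $\gamma>4/3$ on the torus [HPZ] and $\gamma>9/8$ on $\mathbb R^3$ [LZ]. They add substantial new estimates to a construction with successive limits. I claim no improvement in the range of $\gamma$.

### 1.3 What is new

1. **One limit (Section 3).** A Galerkin solution cannot normally be tested with $\nabla\Delta^{-1}b(\rho)$, because the density develops scales that the Galerkin space does not contain. We enlarge the space whenever this starts to happen, and show that the enlargement times do not accumulate. Density diffusion, parabolic regularity theory and artificial pressure are not needed.

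2. **One estimate (Section 4).** We test with one dyadic block of $\nabla\Delta^{-1}b(\rho)$ at a time and sum a geometric series. This uses only the inequalities of Hölder, Young and Sobolev. It replaces the Bogovskii operator, singular integral bounds and the div–curl lemma.

3. **A direct proof of strong convergence (Section 5).** The squared $L^2$ distance from $\min(\sqrt{\rho_n},k)$ to its weak limit is asymptotically $O(k^{3/2-\gamma})$. This replaces the oscillation defect measure, the renormalization of the weak limit and the entropy comparison.

Several ingredients are borrowed. The use of the effective viscous flux goes back to Hoff, Serre and Lions. Its commutator structure, and the idea of studying weak limits of fractional powers of $\rho$, come from [L]. Quantitative flux estimates appear in [BJ] and [HPZ]. Truncating the density comes from [F]. A damping term in the continuity equation is used in [CMZ].

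## 2. Preliminaries

Write $Q=(0,T)\times\Omega$, $L^rL^s=L^r(0,T;L^s)$ and $D_t=\partial_t+u\cdot\nabla$. Place $\overline\Omega$ inside an open cube, regard the cube as a torus $\mathbb T$, and extend functions on $\Omega$ by zero to $\mathbb T$.

On $H_0^1$ we have $\|\nabla u\|_2^2=\|\operatorname{curl}u\|_2^2+\|\operatorname{div}u\|_2^2$. Hence $\|H\|_{H^1}\le C(\|H\|_2+\|\operatorname{curl}H\|_2)$ on $V_0$. The same inequality holds on $V_1$ by [ABDG, §2].

The first two lemmas are standard.

**Lemma 2** (DiPerna–Lions). *Let $u\in L^2H^1$, $w\in L^\infty$ and $g\in L^1$ satisfy $\partial_tw+\operatorname{div}(wu)=g$ on $(0,T)\times\mathbb T$. Then $w\in C([0,T];L^2)$ and*

$$\frac d{dt}\int w^2=\int w\,(2g-w\operatorname{div}u).$$

*Proof.* Let a superscript $\delta$ denote mollification in $x$. Friedrichs' commutator lemma [DL, Lemma II.1] says that $\operatorname{div}(w^\delta u)-(\operatorname{div}(wu))^\delta\to0$ in $L^1$ whenever $w\in L^2L^2$ and $u\in L^2H^1$. So $w^\delta$ solves the same equation with a source that tends to $g$ in $L^1$.

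The identity holds for $w^\delta$ and for $w^\delta-w^{\delta'}$ by the chain rule. The second case shows that $w^\delta$ is Cauchy in $C([0,T];L^2)$. Let $\delta\to0$ in the first. ∎

**Lemma 3.** *Let $6/5<r<\infty$ and $\sup_{n,t}\|f_n(t)\|_{L^r(\Omega)}<\infty$. Suppose that the functions $t\mapsto\int f_n\varphi$ are equicontinuous on $[0,T]$ for each $\varphi$ in a dense subset of $L^{r'}$. Then, along a subsequence, $f_n(t)\rightharpoonup f(t)$ for every $t$, with $f\in C_w([0,T];L^r)$. If also $z_n\rightharpoonup z$ in $L^2H^1$, then*

$$\iint f_nz_n\psi\to\iint fz\psi\qquad\text{for all }\psi\in C^1(\overline Q).$$

*Proof.* The first claim is the Arzelà–Ascoli theorem. The embedding $L^r\subset(H^1)^*$ is compact, so $f_n\to f$ in $L^2(0,T;(H^1)^*)$ by dominated convergence. This gives the second claim. ∎

**Dyadic blocks.** For a Schwartz function $G$ on $\mathbb R^3$, a function $f$ on $\mathbb T$ and $j\ge0$, put

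$$[G]_jf(x)=\int_{\mathbb R^3}G(z)f(x-2^{-j}z)\,dz .$$

This is the Fourier multiplier $\hat G(2^{-j}\xi)$. Its kernel on $\mathbb T$ is $O(1)$ in $L^1$ and $O(2^{3j})$ in $L^\infty$. Young's inequality therefore gives

$$\|[G]_jf\|_q\le C2^{3j(1/r-1/q)}\|f\|_r\qquad(1\le r\le q\le\infty).\tag{4}$$

Fix a real even $\hat\eta\in C_c^\infty(\{|\xi|<1\})$ equal to $1$ near $0$. Define a Schwartz vector field $K$ and two families of operators by

$$\hat K(\xi)=-\mathrm i\,\xi|\xi|^{-2}\big(\hat\eta(\xi)-\hat\eta(2\xi)\big),\qquad S_j=[\eta]_j,\qquad A_j=2^{-j}[K]_j .$$

Let $\mathcal T_j$ be the finite-dimensional space of real trigonometric vector fields on $\mathbb T$ with frequencies $|\xi|\le2^j$. For $j\ge1$,

$$A_jf\in\mathcal T_j,\qquad \operatorname{curl}A_jf=0,\qquad \operatorname{div}A_jf=S_jf-S_{j-1}f.\tag{5}$$

We measure how well $f$ is resolved at scale $2^{-j}$ by the seminorm

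$$R_j(f)=\int_{\mathbb R^3}|\eta(z)|\,\|f-f(\cdot-2^{-j}z)\|_1\,dz .$$

It satisfies $R_j(f)\le C\|f\|_1$, and $R_j(f)\to0$ as $j\to\infty$ for each $f\in L^1$.

Finally, since $\gamma>3/2$, we can fix $\sigma\in(0,1/6]$ with

$$\frac1\gamma\le\frac23-2\sigma,\qquad \frac\gamma{1-\sigma}\le\gamma+\frac12 .\tag{6}$$

## 3. The approximate solutions

### Spaces and data

Choose cutoffs $0\le\chi_i\in C_c^\infty(\Omega)$ such that every compact subset of $\Omega$ lies in some $\{\chi_i=1\}$. Let $\phi_1,\phi_2,\dots$ list all products $x^\alpha\chi_i$ of a monomial and a cutoff. Put

$$X_j=\operatorname{span}\{\phi_iv:\ i\le j,\ v\in\mathcal T_j\}.$$

By the Weierstrass theorem, every field in $C_c^\infty(\Omega)$ is a $C^1$ limit of elements of $\bigcup X_j$ supported in a fixed compact set. Choose also finite-dimensional spaces $Y_1\subset Y_2\subset\cdots$ whose union is dense in $V$.

Take positive $\rho_{0,n}\in C^1(\overline\Omega)$ with $\rho_{0,n}\to\rho_0$ in $L^\gamma$. Since $\bigcup X_j$ is dense in $L^2$, we can then take $u_{0,n}\in\bigcup X_j$ with $\sqrt{\rho_{0,n}}\,u_{0,n}\to m_0/\sqrt{\rho_0}$ in $L^2$. Take $H_{0,n}\in Y_n$ with $H_{0,n}\to PH_0$ in $L^2$. The initial momenta converge to $m_0$ in $L^1$, and the initial energies converge to the energy of $(\rho_0,m_0,PH_0)$.

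### The system at level $j$

Fix $n$, and put $\varepsilon=1/n$ and $F=p(\rho)-\kappa\operatorname{div}u$. We look for $\rho>0$, $u(t)\in X_j$ and $H(t)\in Y_n$ that satisfy (3) for all $\Psi\in Y_n$, together with

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=-\varepsilon\rho^{3/2},\\
&\int\rho D_tu\cdot\varphi=\int F\operatorname{div}\varphi-\mu\operatorname{curl}u\cdot\operatorname{curl}\varphi+(\operatorname{curl}H\times H)\cdot\varphi\qquad(\varphi\in X_j).
\end{aligned}\tag{7}
$$

This system has a global solution for any positive $C^1$ initial density and any initial $(u,H)\in X_j\times Y_n$. To see this, let $u$ be given and continuous in time. The first equation is the linear equation

$$2D_t\rho^{-1/2}=\rho^{-1/2}\operatorname{div}u+\varepsilon$$

along characteristics. Its solution $\rho$ is positive and $C^1$. In the supremum norm it is a Lipschitz function of $u$ on bounded sets. The remaining equations are ordinary differential equations for $(u,H)$ with a positive definite mass matrix. The contraction principle gives a local solution.

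Take $\varphi=u$ and $\Psi=H$. The two magnetic coupling terms cancel, and

$$\frac{dE}{dt}+\mathcal D+\varepsilon\int\Big(\frac12\rho^{3/2}|u|^2+\frac{a\gamma}{\gamma-1}\rho^{\gamma+1/2}\Big)=0.\tag{8}$$

All norms on $X_j$ are equivalent, so (8) bounds $\int\|u\|_{C^2}^2\,dt$. Thus $\rho$ stays bounded in $C^1$ and away from zero on bounded time intervals. Then (8) bounds $(u,H)$, and the solution continues for all time.

The identity (8) persists if $j$ is increased during the evolution. It gives the following bounds, with $C$ independent of $n$ and of the levels used:

$$
\begin{gathered}
\|\rho\|_{L^\infty L^\gamma}+\|\rho|u|^2\|_{L^\infty L^1}+\|H\|_{L^\infty L^2}+\|(u,H)\|_{L^2H^1}\le C,\\
\iint\rho^{\gamma+1/2}\le C/\varepsilon,\qquad \iint\varepsilon\rho^{3/2}|u|\le C\sqrt\varepsilon .
\end{gathered}\tag{9}
$$

The last bound uses the Cauchy–Schwarz inequality and $\int\rho^{3/2}\le C$.

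Since $u=0$ on $\partial\Omega$, the chain rule gives, on all of $\mathbb T$,

$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=g:=\big(b(\rho)-\rho b'(\rho)\big)\operatorname{div}u-\varepsilon\rho^{3/2}b'(\rho)\tag{10}$$

for $b\in C^1(0,\infty)$ with $b(0)=0$, where $g=0$ outside $\Omega$. This also holds for

$$\beta_k(s)=\min(\sqrt s,k).$$

Indeed, $D_t\rho=0$ almost everywhere on $\{\rho=k^2\}$, so we may use the left derivative at the corner. We also note that

$$\|\sqrt\rho-\beta_k(\rho)\|_2^2\le\int_{\{\rho>k^2\}}\rho\le Ck^{2-2\gamma}.\tag{11}$$

### Raising the level

Start at a level $j_0\ge n$ with $u_{0,n}\in X_{j_0}$, and set $t_j=0$ for $j\le j_0$. For $j\ge j_0$, run the system at level $j$ from time $t_j$ until

$$t_{j+1}=\inf\{t\ge t_j:\ R_j(\rho(t))\ge\varepsilon^{2/\sigma}\}.$$

Then continue from the same state at level $j+1$. We allow $t_{j+1}=t_j$. If $t_{j+1}=\infty$, all later times are also set to $\infty$. By construction,

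$$R_j(\rho(t))\le\varepsilon^{2/\sigma}\qquad\text{for }t_j\le t<t_{j+1}.\tag{12}$$

**Lemma 4.** *$t_j\to\infty$ as $j\to\infty$.*

*Proof.* Suppose that $t_j\to t_*<\infty$. Then $\rho(t_j)$ has a limit $\rho_*$ in $L^1$. This is trivial if $t_*=0$. Otherwise, by (9) and (10), Lemma 2 applies to $\beta_k(\rho)$ on $(0,t_*)$. So $\beta_k(\rho(t_j))$ converges in $L^2$ for every $k$, and by (11) so does $\sqrt{\rho(t_j)}$.

The stopping rule now gives the contradiction

$$\varepsilon^{2/\sigma}\le R_j(\rho(t_{j+1}))\le R_j(\rho_*)+C\|\rho(t_{j+1})-\rho_*\|_1\to0. \qquad ∎$$

We have thus defined $(\rho_n,u_n,H_n)$ for all $t\ge0$. We omit the index $n$ until Section 5. For $t\ge t_j$, and for $\varphi$ Lipschitz in time with values in $X_j$, equations (7) give

$$\frac d{dt}\int\rho u\cdot\varphi=\int\rho u\cdot D_t\varphi+F\operatorname{div}\varphi-\mu\operatorname{curl}u\cdot\operatorname{curl}\varphi+f\cdot\varphi .\tag{13}$$

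Here $f=\operatorname{curl}H\times H-\varepsilon\rho^{3/2}u$, which is bounded in $L^1(Q)$ by (9).

## 4. The flux estimate

**Proposition 5.** *Let $b=\rho^\sigma$ or $b=\beta_k(\rho)$, and let $\phi=\phi_i$. For $i\le J\le n$ and $0\le\tau\le T$,*

$$\Big|\int_0^\tau\!\!\int\phi F\,(b-S_Jb)\Big|\le C\big(2^{-3\sigma J}+\varepsilon\big),\tag{14}$$

*where $C$ is independent of $n$, $J$ and $\tau$.*

*Proof.* As functions of the density, both choices satisfy $b(0)=0$ and $0\le b'(s)\le Cs^{\sigma-1}$. Hence they are $\sigma$-Hölder continuous, and

$$0\le b\le C\rho^\sigma,\qquad |g|\le C\rho^\sigma(|\operatorname{div}u|+\sqrt\rho).$$

Define exponents by

$$\frac1\ell=\frac12+\sigma,\qquad\frac1r=\frac16+\sigma,\qquad\frac1q=\frac16+2\sigma .$$

By (6), (9), Hölder's inequality and $H^1\subset L^6$,

$$\|b\|_{L^\infty L^{1/\sigma}}+\|g\|_{L^2L^\ell}+\|\rho u\|_{L^2L^{q'}}\le C.$$

*Step 1: one block.* Let $j>J$, $h=2^{-j}$ and $v=A_jb$. We claim that

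$$\|v\|_{L^\infty(Q)}+\|D_tv\|_{L^2L^q}\le Ch^{3\sigma}.\tag{15}$$

By (4), $\|v\|_\infty\le Ch^{1-3\sigma}\le Ch^{3\sigma}$. By (10),

$$D_tv(x)=A_jg(x)+\sum_{\alpha=1}^3\int_{\mathbb R^3}\partial_\alpha K(z)\,\big(u_\alpha(x)-u_\alpha(x-hz)\big)\,b(x-hz)\,dz .$$

For the first term, (4) gives $\|A_jg\|_q\le Ch^{3\sigma}\|g\|_\ell$. For the second, interpolation between $L^2$ and $L^6$ gives

$$\|u-u(\cdot-y)\|_r\le C|y|^{3\sigma}\|u\|_{H^1}.$$

So the second term has $L^q$ norm at most $Ch^{3\sigma}\|u\|_{H^1}\|b\|_{1/\sigma}$. This proves (15).

By (5), $\phi v$ takes values in $X_j$. If $t_j<\tau$, we insert it in (13) and obtain

$$
\begin{aligned}
\int_{t_j}^\tau\!\!\int\phi F\,(S_jb-S_{j-1}b)={}&\Big[\int\phi\rho u\cdot v\Big]_{t_j}^\tau-\int_{t_j}^\tau\!\!\int\phi\rho u\cdot D_tv\\
&-\int_{t_j}^\tau\!\!\int\big(\rho u\,(u\cdot\nabla\phi)+F\nabla\phi-\mu\operatorname{curl}u\times\nabla\phi+\phi f\big)\cdot v .
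\end{aligned}
$$

The factor multiplying $v$ in the last integral is bounded in $L^1(Q)$. Also, $\rho u$ is bounded in $L^\infty L^1\cap L^2L^{q'}$. By (15), the right side is $O(2^{-3\sigma j})$.

*Step 2: summation.* Let $j(t)\ge n$ be the level in use at time $t$, so that $t_j\le t$ exactly when $j\le j(t)$. Sum Step 1 over all $j>J$ with $t_j<\tau$. The left sides telescope, and

$$\Big|\int_0^\tau\!\!\int\phi F\,(S_{j(t)}b-S_Jb)\Big|\le C2^{-3\sigma J}.$$

It remains to replace $S_{j(t)}b$ by $b$. Hölder continuity, Jensen's inequality and (12) give

$$\|b-S_{j(t)}b\|_{1/\sigma}\le C\int|\eta(z)|\,\|\rho-\rho(\cdot-2^{-j(t)}z)\|_1^\sigma\,dz\le CR_{j(t)}(\rho)^\sigma\le C\varepsilon^2 .$$

By (6) and (9), $\|F\|_{L^{1/(1-\sigma)}(Q)}\le C/\varepsilon$. So the replacement costs at most $C\varepsilon$. ∎

Apply (14) with $b=\rho^\sigma$, with $\phi$ one of the cutoffs, and with $J$ fixed. By (4), $S_Jb$ is uniformly bounded. Both $F$ and $\rho^\sigma\operatorname{div}u$ are bounded in $L^1(Q)$. We conclude that

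$$\sup_n\int_0^T\!\!\int_{\Omega'}\rho_n^{\gamma+\sigma}<\infty\qquad\text{for every }\Omega'\Subset\Omega.\tag{16}$$

## 5. Strong convergence of the density

Fix an integer $k\ge1$, and write

$$b_n=\beta_k(\rho_n),\qquad d_n=\operatorname{div}u_n,\qquad I_n=\mathbf 1_{\{\rho_n>k^2\}} .$$

The source in (10) is then given by

$$2g_n=b_nd_n+kI_nd_n-\tfrac1n\rho_n(1-I_n).\tag{17}$$

The last term tends to zero uniformly. By (9) and (10), Lemma 3 applies to $b_n$. We pass to a diagonal subsequence such that, for all integers $k$ and $T$:

- $u_n\rightharpoonup u$ in $L^2H_0^1$;
- $b_n(t)\rightharpoonup w(t)$ in $L^2$ for every $t$, where $0\le w\le k$;
- $g_n\rightharpoonup g$ and $(b_n-w)d_n\rightharpoonup\Gamma$ in $L^2(Q)$.

The limits $w$, $g$ and $\Gamma$ depend on $k$. By Lemma 3, $\partial_tw+\operatorname{div}(wu)=g$ on $(0,T)\times\mathbb T$.

**Lemma 6** (effective flux identity). *Let $\pi_n=(b_n-w)(\rho_n^\gamma-w^{2\gamma})$. Then*

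$$a\iint\psi\,\pi_n\to\kappa\iint\psi\,\Gamma\qquad\text{for every }\psi\in C_c(Q).$$

*Proof.* Since $(b_n-w)w^{2\gamma}\rightharpoonup0$, we must show that $\iint\psi F_n(b_n-w)\to0$. The sequence $F_n(b_n-w)$ is bounded in $L^1(Q)$. Every element of $C_c(Q)$ is a uniform limit of linear combinations of the functions $\mathbf 1_{(0,\tau)}(t)\phi_i(x)$. So we may take $\psi$ to be one of these functions.

By (16), $\psi F_n$ is bounded in $L^s(Q)$ for $s=1+\sigma/\gamma$. Split

$$b_n-w=(b_n-S_Jb_n)+S_J(b_n-w)+(S_Jw-w).$$

The contribution of the first term is bounded by (14). The second term tends to zero pointwise and boundedly as $n\to\infty$. Therefore

$$\limsup_n\Big|\iint\psi F_n(b_n-w)\Big|\le C2^{-3\sigma J}+C\|S_Jw-w\|_{L^{s'}(Q)} .$$

Let $J\to\infty$. ∎

**Proposition 7.** *For every $t\in[0,T]$, with $C$ independent of $k$,*

$$\limsup_n\|b_n(t)-w(t)\|_2^2\le Ck^{3/2-\gamma}.$$

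*Proof.* Apply Lemma 2 to $b_n$ and to $w$. In the identity for $w$, write $g$ and $\operatorname{div}u$ as the weak limits of $g_n$ and $d_n$. By (17), as $n\to\infty$,

$$
\begin{aligned}
\Big[\int b_n^2\Big]_0^t&=\int_0^t\!\!\int b_n\,kI_nd_n+o(1),\\
\Big[\int w^2\Big]_0^t&=\int_0^t\!\!\int\big(w\,kI_nd_n+w(b_n-w)d_n\big)+o(1).
\end{aligned}
$$

Subtract, using that $b_n(0)\to w(0)$ strongly and $b_n(t)\rightharpoonup w(t)$. With $e_n=kI_n(b_n-w)$, we get

$$\|b_n(t)-w(t)\|_2^2=\int_0^t\!\!\int e_nd_n-\int_0^t\!\!\int w\Gamma+o(1).\tag{18}$$

Both terms on the right are controlled by the pointwise inequality

$$e_n^2\le k^{3-2\gamma}\pi_n .\tag{19}$$

To check it, suppose first that $\rho_n\le k^2$. Then $e_n=0$ and $\pi_n=(b_n-w)(b_n^{2\gamma}-w^{2\gamma})\ge0$. If instead $\rho_n>k^2$, then $b_n=k\ge w$, and

$$\pi_n\ge(k-w)(k^{2\gamma}-w^{2\gamma})\ge k^{2\gamma-1}(k-w)^2=k^{2\gamma-3}e_n^2 .$$

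In particular $\pi_n\ge0$. So $\Gamma\ge0$ by Lemma 6, and the term $-\iint w\Gamma$ in (18) may be dropped.

Since $b_n^2\le\rho_n$, the $L^2$ norms of $b_n$ and $w$ are bounded independently of $k$. Hence $\iint\Gamma\le C$ independently of $k$. For $\psi\in C_c(Q)$ with $0\le\psi\le1$, inequality (19) and Lemma 6 now give

$$\limsup_n\iint\psi\,e_n^2\le Ck^{3-2\gamma}.$$

Because $|e_n|\le k^2$, we may let $\psi\uparrow1$. Thus $\limsup_n\|e_n\|_{L^2(Q)}\le Ck^{3/2-\gamma}$. The Cauchy–Schwarz inequality in (18) finishes the proof. ∎

Since $\gamma>3/2$ and $k$ is arbitrary, Proposition 7 and (11) show that $\sqrt{\rho_n(t)}$ is Cauchy in $L^2$. Hence there is $\rho$ with

$$\rho_n(t)\to\rho(t)\quad\text{in }L^1(\Omega)\text{ for every }t.\tag{20}$$

It follows that $w=\beta_k(\rho)$. This function lies in $C([0,T];L^2)$ by Lemma 2, so (11) gives $\rho\in C([0,T];L^1)$. By (16) and (20),

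$$p(\rho_n)\to p(\rho)\quad\text{in }L^1((0,T)\times\Omega')\text{ for every }\Omega'\Subset\Omega.\tag{21}$$

## 6. Proof of Theorem 1

We apply Lemma 3 to $\rho_n$, $H_n$ and $m_n=\rho_nu_n$, passing to further subsequences.

*Density.* The first equation in (7) gives the equicontinuity needed for $\rho_n$, so $\rho_nu_n\to\rho u$ in distributions on $(0,T)\times\mathbb T$. Since $\rho_n^{3/2}/n\to0$ in $L^1$, we obtain (2) for $b(s)=s$.

For the other functions $b$ we may assume $b(0)=0$, because constants satisfy (2). By (20), $b(\rho_n)$ and $\rho_nb'(\rho_n)$ converge strongly in $L^2(Q)$. So (10) passes to the limit.

*Magnetic field.* By (9) and interpolation, $H_n$ is bounded in $L^4L^3$. Hence $u_n\times H_n$ is bounded in $L^{4/3}L^2$. By (3), the functions $\int H_n\cdot\Psi$ are then equicontinuous for $\Psi\in\bigcup Y_j$. They vanish for $\Psi$ orthogonal to $V$ in $L^2$.

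Lemma 3 with $f_n=z_n=H_n$ gives $H_n\to H$ strongly in $L^2(Q)$, with $H\in L^2(0,T;V)\cap C_w([0,T];L^2)$. Therefore

$$u_n\times H_n\rightharpoonup u\times H\ \text{ in }L^{4/3}L^2,\qquad \operatorname{curl}H_n\times H_n\rightharpoonup\operatorname{curl}H\times H\ \text{ in }L^1(Q).$$

This proves (3) for $\Psi\in\bigcup Y_j$, and by density for all $\Psi\in V$.

*Momentum.* The sequence $m_n$ is bounded in $L^\infty L^{2\gamma/(\gamma+1)}$, and $2\gamma/(\gamma+1)>6/5$. Fix a compactly supported $\varphi\in X_j$. For $n\ge j$, identity (13) holds from time $0$. Its right side is bounded in $L^2(0,T)$, apart from the damping term, which tends to zero in $L^1(0,T)$.

So Lemma 3 applies. It shows that $m=\rho u$ is weakly continuous and that $m_n\otimes u_n\to\rho u\otimes u$ in distributions. Together with (21), this lets us pass to the limit in (13). By density, the momentum equation holds for all test fields.

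*Data and energy.* The sequences $\rho_n(t)$, $m_n(t)$ and $H_n(t)$ converge weakly for every $t$, so the initial values are attained. Both $E$ and $\int_0^t\mathcal D$ are weakly lower semicontinuous. For the kinetic energy this follows from

$$\int\frac{|m|^2}\rho=\sup_{\varphi\in L^\infty}\int\big(2m\cdot\varphi-\rho|\varphi|^2\big).$$

Hence (8) gives the energy inequality. ∎

## 7. Large-time behavior

This section is not needed for Theorem 1.

**Theorem 8.** *Let $V=V_0$ and $\rho_s=|\Omega|^{-1}\int\rho_0$. The solution in Theorem 1 can be chosen so that, as $t\to\infty$,*

$$\|\rho(t)-\rho_s\|_\gamma+\|H(t)\|_2+\int\frac{|m(t)|^2}{\rho(t)}+\int_t^\infty\|u\|_{H^1}^2\,ds\to0 .$$

This is [HW, Theorem 2.2]. The velocity is defined only for almost every time. Its convergence is therefore expressed through the last two terms, which is what the argument in [HW] establishes. The proof uses time shifts as in [FP] and boundary test fields as in [Ku].

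*Proof.* Let $\delta\in C^2(\overline\Omega)$ be positive in $\Omega$, with $\delta=0$ and $\nabla\delta\ne0$ on $\partial\Omega$. Let $N$ be a smooth field with $N\cdot\nabla\delta\ge1$ near $\partial\Omega$. The fields $\omega_j=j^{-1}(1-e^{-j\delta})N$ vanish on $\partial\Omega$ and satisfy

$$|\omega_j|\le C/j,\qquad \operatorname{div}\omega_j\ge e^{-1}\mathbf 1_{\{\delta<1/j\}}-C/j .$$

Add $\omega_1,\dots,\omega_j$ to $X_j$. Sections 3–6 are unaffected.

We may assume that the approximate energies $E_n(l)$ converge for each integer $l$. Their limits $\mathcal E_l$ decrease to some $\mathcal E_\infty$, and $E(t)\le\mathcal E_l$ for $t\ge l$. Choose $n_l\ge l^2$ such that $E_{n_l}(l)$ and $E_{n_l}(l+1)$ both tend to $\mathcal E_\infty$. On $Q=(0,1)\times\Omega$, put

$$(\tilde\rho_l,\tilde u_l,\tilde H_l)(t)=(\rho_{n_l},u_{n_l},H_{n_l})(l+t).$$

By (8), $\tilde u_l$ and $\tilde H_l$ tend to zero in $L^2H^1$. Hence $\tilde\rho_l|\tilde u_l|^2\to0$ in $L^1(Q)$. The mass lost by damping is $O(l/n_l)$, so $\int\tilde\rho_l\to\int\rho_0$.

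Section 4 and Lemma 6 do not use convergence of the initial data, so they apply to this sequence. Now $\Gamma=0$, while $\pi_l\ge|b_l-w|^{2\gamma+1}$. By Lemma 6 and (11), a subsequence of $\tilde\rho_l$ converges in $L^1(Q)$ to some $\tilde\rho$. By (16), the pressures converge as in (21). Then (13) gives $\nabla p(\tilde\rho)=0$, so $\tilde\rho=\rho_s$.

Testing (13) with $\omega_j$ gives

$$\limsup_l\int_0^1\!\!\int_{\{\delta<1/j\}}p(\tilde\rho_l)\le C/j .$$

Thus $p(\tilde\rho_l)\to p(\rho_s)$ in $L^1(Q)$. Integrating the shifted energies over $(0,1)$, we find

$$\limsup_{t\to\infty}E(t)\le\mathcal E_\infty=\frac{|\Omega|\,p(\rho_s)}{\gamma-1}.$$

Mass is conserved, so Jensen's inequality gives $\int p(\rho(t))\ge|\Omega|p(\rho_s)$. Therefore the kinetic and magnetic energies tend to zero, and $\|\rho(t)\|_\gamma\to\|\rho_s\|_\gamma$.

Jensen's inequality also gives $\|(\rho(t)+\rho_s)/2\|_\gamma\ge\|\rho_s\|_\gamma$. Uniform convexity then yields $\rho(t)\to\rho_s$ in $L^\gamma$. The last term in the statement tends to zero by the energy inequality. ∎

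## Appendix. The weak formulation

Items (a)–(c) show that the three differences between Theorem 1 with $V=V_0$ and the wording of [HW] are forced. Item (d) proves the claims made about $V_1$.

**(a) Extension by zero.** The definition in [HW] asks that the whole system hold on $\mathbb R^3$ after extension by zero. For the data $(1,0,0)$, conservation of mass and the energy inequality force $\rho=\mathbf 1_\Omega$ and $u=H=0$. Then $\nabla p(\rho)\ne0$ on $\mathbb R^3$. So the momentum equation can be required only in $\Omega$, as it is in the proof in [HW].

**(b) The initial field.** If $H\in L^2(0,T;V_0)\cap C_w([0,T];L^2)$, then $H(0)$ lies in the $L^2$ closure of $V_0$. So $H(0)=H_0$ is possible only if $PH_0=H_0$.

**(c) The test fields.** *For every $\Omega$ and $T$, there are smooth data with $H_0\in V_0$ for which no solution as in Theorem 1, with $V=V_0$, satisfies (3) for all $\Psi\in C_c^\infty(\Omega)$.*

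Let $e_1$ be the normalized first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda_1$. Since $\nabla e_1\not\equiv0$, there is $h_0=\operatorname{curl}A$, with $A\in C_c^\infty(\Omega)$, such that $c:=\int e_1h_0\ne0$.

Suppose that such solutions exist for the data $(1,0,\theta h_0)$ along a sequence $\theta\to0$. The energy inequality and Jensen's inequality give $\|(u,H)\|_{L^2H^1}\le C\theta$. Thus $u\times H/\theta\to0$ in $L^1$.

A weak limit $h\in L^2(0,T;V_0)$ of $H/\theta$ therefore solves the Dirichlet heat equation, so $h=e^{\nu t\Delta}h_0$. By analyticity in time, $e^{\nu t\Delta}h_0$ is divergence free for all $t>0$. But $e^{\nu\lambda_1t}e^{\nu t\Delta}h_0\to c\,e_1$ as $t\to\infty$. Hence $c\cdot\nabla e_1\equiv0$, which is impossible for $0\ne e_1\in H_0^1(\Omega)$.

**(d) The space $V_1$.** Given a field $\varphi\in C_c^\infty(\Omega)$, solve $\Delta\zeta=\operatorname{div}\varphi$ with $\zeta\in H^2\cap H_0^1$. Then $\varphi-\nabla\zeta\in V_1$. The field $\nabla\zeta$ is curl free and orthogonal to every divergence-free $L^2$ field. So (3) for $V_1$ implies (3) for $\varphi$. The same decomposition shows that $H_0-PH_0$ is orthogonal to every such $\varphi$, and hence vanishes.
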